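\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,total={6in,9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\p}{\partial}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\dist}{\operatorname{dist}}

\title[Scattering and plasmon resonance of a nanorod]{Scattering and plasmon resonance of a planar nanorod: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A thin rod whose permittivity has negative real part can resonate with light of much longer wavelength. For a planar rod, Deng, Liu and Zheng gave an asymptotic formula for the scattered field and conditions for its gradient to blow up. We give short proofs of both results from one volume integral equation. The formula, in which we correct two constants, follows from Plancherel's theorem. The blow-up follows by testing the equation against one eigenfunction. We obtain a smaller remainder and a higher rate of blow-up, and we prove that a suitable eigenfunction exists.
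\end{abstract}

\maketitle

\section{Introduction}

\subsection{Mathematical setup and main results}

We begin with the scattering problem and leave its background to the next subsection. Fix $L>0$, and let $\Gamma_0$ be the closed segment from $P=(-L/2,0)$ to $Q=(L/2,0)$. The nanorod is
\[
D=D_\delta:=\{x\in\RR^2:\ \dist(x,\Gamma_0)<\delta\},
\]
a rectangle with two semicircular caps. The permittivity $\varepsilon$ equals $\varepsilon_c$ in $D$ and $1$ elsewhere. For a plane wave $u^i=e^{\ii\omega d\cdot x}$ with $d=(d_1,d_2)\in\mathbb S^1$, the total field $u=u^i+u^s\in H^1_{\rm loc}(\RR^2)$ solves
\begin{equation}\label{helm}
\nabla\cdot(\varepsilon^{-1}\nabla u)+\omega^2u=0\ \text{ in }\RR^2,\qquad
\lim_{|x|\to\infty}|x|^{1/2}\big(\p_{|x|}u^s-\ii\omega u^s\big)=0 .
\end{equation}
This problem is well known to be uniquely solvable when $\Im\varepsilon_c>0$. We write
\[
a:=\frac1{\varepsilon_c}=\theta+\ii\rho\quad(\theta,\rho\in\RR),\qquad
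\lambda:=\frac12\cdot\frac{1+\varepsilon_c}{1-\varepsilon_c},
\]
and define on $L^2(-L/2,L/2)$ the operator
\[
A_\delta[\psi](x_1):=\frac1\pi\int_{-L/2}^{L/2}\frac{\delta\,\psi(y_1)}{(x_1-y_1)^2+4\delta^2}\,dy_1 .
\]

The first result is the expansion of Deng, Liu and Zheng \cite[Theorem 1.1]{DLZ}.

\begin{thm}\label{thmA}
Fix $\varepsilon_c\in\CC\setminus(-\infty,0]$, $\varepsilon_c\ne1$, and $r>0$. As $\omega$ and $\delta$ tend to zero independently, we have, uniformly for $\dist(x,\Gamma_0)\ge r$,
\begin{equation}\label{main}
\begin{split}
u^s(x)={}&-\omega\delta\,\frac{\ii}{\pi}\,d_2\int_{-L/2}^{L/2}\frac{x_2}{(x_1-y_1)^2+x_2^2}\,(\lambda I+A_\delta)^{-1}[1](y_1)\,dy_1\\
&-\omega\delta\,\frac{\ii}{2\pi}\Big(\lambda-\frac12\Big)^{-1}d_1\ln\frac{(x_1+L/2)^2+x_2^2}{(x_1-L/2)^2+x_2^2}\\
&+\Ocal\big(\omega\delta^{3/2}|\ln\delta|^{1/2}+\omega^2\delta\big).
\end{split}
\end{equation}
The same holds with $(\lambda I+A_\delta)^{-1}[1]$ replaced by the number $(\lambda+\frac12)^{-1}$.
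\end{thm}

\begin{rem}\label{remA}
The remainder improves the $\omega\cdot o(\delta)+\Ocal(\omega^2\ln\omega)$ of \cite{DLZ}. There are two other differences.

First, \cite{DLZ} prints $\ii/(2\pi)$ in place of both $-\ii/\pi$ and $-\ii/(2\pi)$. Our proof shows that the printed values are incorrect. As an independent check, for large $|x|$ the two terms in \eqref{main} combine to the dipole field $-\ii\omega\,x\cdot Md/(2\pi|x|^2)$, where
\[
M=2L\delta\,(a-1)\operatorname{diag}(1,1/a).
\]
This is the known polarization tensor of a thin inclusion \cite{BFV}.

Second, the statement in \cite{DLZ} names no condition on $\varepsilon_c$. The materials considered there have $\Im\varepsilon_c>0$, and all of them are covered here. We claim nothing for real $\varepsilon_c\le0$. For those values $\lambda$ lies in $[-\frac12,\frac12]$, which the Neumann--Poincar\'e spectra of thin rods fill densely \cite{AKM}. The inverses in \eqref{main} may then fail to exist: for $\varepsilon_c=-1$, the operator $\lambda I+A_\delta$ is compact.
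\end{rem}

The second result contains the resonance theorem \cite[Theorem 1.2]{DLZ}, where resonance means that $\|\nabla u^s\|_{L^2(\RR^2\setminus\overline D)}$ blows up. Let $B:=\{|x|<L\}$, and let $\Kcal^*$ be the Neumann--Poincar\'e operator of $D$, recalled in Section~\ref{sec:np}.

\begin{thm}\label{thmB}
For every $c_1>0$ there is $c=c(L,c_1)>0$ such that, for each $\delta<c$, the operator $\Kcal^*$ has an eigenvalue $\lambda_j$ with the following property. If $d_2=0$, $0<\omega<c$, $-c<\rho<0$ and
\begin{equation}\label{tune}
\omega^2|\ln\omega|\le c_1|\rho|,\qquad
\lambda_j=\frac12\,\frac{\theta+1}{\theta-1}-\frac{\rho}{\theta-1},
\end{equation}
then $\Re\varepsilon_c<0$ and
\begin{equation}\label{blow}
\|\nabla u^s\|_{L^2(B\setminus\overline D)}\ge c\,\frac{\omega}{|\rho|}.
\end{equation}
In particular, the gradient blows up if $|\rho|^{-1}\omega\delta\to\infty$ as $\omega,\delta,\rho\to0$.
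\end{thm}

\begin{rem}
The conditions \eqref{tune} and the direction $d$ are those of \cite[Theorem 4.1(2)]{DLZ}. There the rate is $\omega\delta/|\rho|$, the constant $c_1$ is small, the eigenvalues are assumed simple, and the mode is assumed to couple to the incident wave. Theorem~\ref{thmC} below treats an arbitrary mode, and Remark~\ref{remC} relates it to that coupling assumption.

We work on the fixed disk $B$ for a reason. By Rellich's lemma, the gradient of a nonzero outgoing wave has infinite $L^2$ norm on the whole exterior. The local bound implies the global one and expresses the intended enhancement.
\end{rem}

\subsection{Background and discussion}

At low frequency, the plasmon resonances of a particle are governed by the spectrum of its Neumann--Poincar\'e operator; see \cite{AMRZ}. For a rod, the estimates must also be uniform as the shape degenerates. Slender bodies in three dimensions were studied in \cite{RS,DLZ21}. In the plane, \cite{DLZ} builds on \cite{FDL} and expands the layer potentials in $\delta$, separately for each pair of sides and caps. It then inverts the Helmholtz single layer potential and computes the boundary density on each piece.

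We take the gradient inside the rod as the unknown. The static operator is then the compression of an orthogonal projection, so its spectrum lies in $[0,1]$ for every $\delta$. In Theorem~\ref{thmA} the caps enter only through their area. For Theorem~\ref{thmB} a lower bound suffices, so we test the equation and never solve it.

Several ingredients are known. The volume operator goes back to Friedman and Pasciak \cite{FP}; see \cite{CDS} for the plane. Ammari and Millien \cite{AM} applied it to plasmon resonances of particles of fixed shape, and also paired the equation with a static eigenfunction. Volume equations were used for thin scatterers in \cite{MSZ}. For the static problem in a bounded domain, the analogue of \eqref{main} was derived formally in \cite{BMV} and proved in \cite{BFV}; see \cite{CV} for another approach and \cite{BF} for complex coefficients. Eigenvalues approaching $1/2$ on thin rectangles and rods were found in \cite{HKL,AKM}. Lemma~\ref{count} combines Ahlfors' idea of bounding these eigenvalues by reflection \cite{Ahl} with the usual subdivision argument for counting eigenvalues. The second identity in \eqref{sum} is the classical sum rule for dipole strengths; see \cite{Fu}.

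Section 2 sets up the integral equation and the eigenfunctions. Theorem~\ref{thmA} is proved in Section 3, using only Section~\ref{sec:vol}. Theorem~\ref{thmB} is proved in Section 4.

\section{Auxiliary results}

From now on $0<\omega\le\frac12$ and $0<\delta\le\min\{\frac12,\frac L4\}$, so that $|D|\le3L\delta$. We write $\|\cdot\|_\Omega$ and $(\cdot,\cdot)_\Omega$ for the $L^2$ norm and inner product on $\Omega$. Constants, including those implied by $\lesssim$, depend only on $L$ unless we say otherwise.

\subsection{The volume integral equation}\label{sec:vol}

Let $G_\omega(x)=-\frac{\ii}{4}H_0^{(1)}(\omega|x|)$ and $G_0(x)=\frac1{2\pi}\ln|x|$ be the fundamental solutions of $\Delta+\omega^2$ and $\Delta$. For $F\in L^2(D)^2$, extended by zero, put
\[
\Vcal_\omega F(x):=\int_D\nabla G_\omega(x-y)\cdot F(y)\,dy,\qquad T_\omega F:=(\nabla\Vcal_\omega F)|_D ,
\]
and define $\Vcal_0$ and $T_0$ in the same way. With $E:=\chi_D\nabla u$, the equation in \eqref{helm} reads $(\Delta+\omega^2)u^s=-(a-1)\nabla\cdot E$. An entire outgoing solution of the Helmholtz equation vanishes, so
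\begin{equation}\label{LS}
u^s=-(a-1)\Vcal_\omega E,\qquad \big(I+(a-1)T_\omega\big)E=\nabla u^i\ \text{ in }D.
\end{equation}
Conversely, a solution $E$ of the second equation gives, through the first, a solution of \eqref{helm}.

The map $F\mapsto\nabla\Vcal_0F$ is the Fourier multiplier $\xi\xi^T/|\xi|^2$, which is an orthogonal projection in $L^2(\RR^2)^2$. Therefore
\begin{equation}\label{T0}
T_0=T_0^*,\qquad 0\le T_0\le I .
\end{equation}

\begin{lem}\label{freq}
We have $|\nabla G_\omega-\nabla G_0|\lesssim\omega$ on $\RR^2\setminus\{0\}$, and $\|T_\omega-T_0\|\lesssim\delta\omega^2|\ln\omega|$.
\end{lem}

\begin{proof}
By the series for $H_0^{(1)}$, the function $g:=G_1-G_0$ equals $\frac1{2\pi}(J_0(|z|)-1)\ln|z|$ plus a smooth function, and $J_0(|z|)-1$ vanishes to second order at $0$. The derivatives of $g$ decay at infinity. Hence $|\nabla g|\lesssim1$ and $|\nabla^2g(z)|\lesssim1+\big|\ln|z|\big|$.

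Now $G_\omega(z)-G_0(z)=g(\omega z)+\frac1{2\pi}\ln\omega$, which gives the first bound. It also shows that $T_\omega-T_0$ has the kernel $\omega^2(\nabla^2g)(\omega(x-y))$. On $D\times D$ this is $\Ocal\big(\omega^2(|\ln\omega|+|\ln|x_1-y_1||)\big)$. Since $|x_2|,|y_2|<\delta$, its Hilbert--Schmidt norm is $\Ocal(\delta\omega^2|\ln\omega|)$.
\end{proof}

\subsection{Layer potentials and static modes}\label{sec:np}

Let $\nu$ be the outward normal to $\p D$, and set
\[
\Scal[\varphi](x)=\int_{\p D}G_0(x-y)\varphi(y)\,d\sigma(y),\qquad
\Kcal^*[\varphi](x)=\int_{\p D}\p_{\nu(x)}G_0(x-y)\varphi(y)\,d\sigma(y).
\]
The curve $\p D$ is of class $C^{1,1}$. We use the following classical facts, none of which involves uniformity in $\delta$; see \cite{KPS} and \cite[Sections 1 and 2]{HKL}. The normal derivatives from outside and inside are $\p_\nu\Scal[\varphi]|_\pm=(\pm\frac12I+\Kcal^*)[\varphi]$. The real densities of mean zero in $H^{-1/2}(\p D)$ form a Hilbert space under
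\[
\langle\varphi,\psi\rangle:=-\int_{\p D}\varphi\,\Scal[\psi]\,d\sigma=\int_{\RR^2}\nabla\Scal[\varphi]\cdot\nabla\Scal[\psi]\,dx .
\]
On this space $\Kcal^*$ is compact and self-adjoint, with spectrum in $(-\frac12,\frac12)$.

Choose an orthonormal basis of eigenfunctions $\varphi_j$, with eigenvalues $\lambda_j$, and put
\[
w_j:=\Scal[\varphi_j],\qquad t_j:=\tfrac12-\lambda_j\in(0,1),\qquad m_j:=\int_{\p D}x_1\varphi_j\,d\sigma .
\]
Green's formula gives $\int_D\nabla w_j\cdot\nabla v=-t_j\int_{\p D}\varphi_jv$ for $v\in H^1(D)$. Taking $v=w_k$ and $v=x_1$, we get
\begin{equation}\label{modes}
(\nabla w_j,\nabla w_k)_D=\begin{cases}t_j,&j=k,\\0,&j\ne k,\end{cases}\qquad
\int_D\p_1w_j\,dx=-t_jm_j .
\end{equation}
Taking test functions $v$, we get $\nabla\cdot(\chi_D\nabla w_j)=t_j\varphi_j\,d\sigma$. Convolution with $G_0$ then yields
\begin{equation}\label{eig}
T_0\nabla w_j=t_j\nabla w_j\quad\text{in }D.
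\end{equation}

\section{Asymptotic analysis of the scattered field}

On a constant vector, $T_0$ acts almost as the projection onto the transverse direction $e_2=(0,1)$.

\begin{lem}\label{thin}
For $p\in\CC^2$ we have $\|T_0p-p_2e_2\|_D\lesssim|p|\,\delta|\ln\delta|^{1/2}$.
\end{lem}

\begin{proof}
Let $R=(-L/2,L/2)\times(-\delta,\delta)$, so that $\|\chi_D-\chi_R\|_{\RR^2}^2=\pi\delta^2$. The matrix $\xi\xi^T/|\xi|^2-e_2e_2^T$ has norm $|\xi_1|/|\xi|\le1$. By Plancherel's theorem, $\|T_0p-p_2e_2\|_D^2\lesssim|p|^2(\delta^2+J)$, where
\[
J=\int_{\RR^2}\frac{\xi_1^2}{|\xi|^2}|\widehat{\chi_R}|^2\,d\xi
=16\int_{\RR^2}\frac{\sin^2(L\xi_1/2)}{\xi_1^2+\xi_2^2}\,\frac{\sin^2(\delta\xi_2)}{\xi_2^2}\,d\xi .
\]
The integral of the first factor over $\xi_1$ is at most $\pi\min\{L/2,1/|\xi_2|\}$. Hence
\[
J\lesssim\int_0^\infty\min\{1,s^{-1}\}\min\{\delta^2,s^{-2}\}\,ds=\delta^2\big(\tfrac32+|\ln\delta|\big).\qedhere
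\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Here constants may depend on $\varepsilon_c$ and $r$. By \eqref{T0}, the operator $I+(a-1)T_0$ is normal, and its spectrum lies on the segment from $1$ to $a$. This segment misses $0$. By Lemma~\ref{freq}, $I+(a-1)T_\omega$ has a uniformly bounded inverse for small $\omega$. In particular \eqref{helm} is uniquely solvable.

Let $p=(d_1,\varepsilon_cd_2)$, so that $p+(a-1)p_2e_2=d$. By \eqref{LS},
\[
\big(I+(a-1)T_\omega\big)(E-\ii\omega p)=(\nabla u^i-\ii\omega d)-\ii\omega(a-1)(T_\omega p-p_2e_2).
\]
The first term on the right is $\Ocal(\omega^2)$ pointwise in $D$. Lemmas~\ref{freq} and \ref{thin} bound the second. Thus
\[
\|E-\ii\omega p\|_{L^1(D)}\lesssim\delta^{1/2}\|E-\ii\omega p\|_D\lesssim \mathcal E,\qquad
\mathcal E:=\omega\delta^{3/2}|\ln\delta|^{1/2}+\omega^2\delta .
\]

Let $\dist(x,\Gamma_0)\ge r\ge2\delta$. By Lemma~\ref{freq}, $\nabla G_\omega(x-y)$ is bounded for $y\in D$, and it equals $\nabla G_0(x_1-y_1,x_2)+\Ocal(\omega+\delta)$ for $y\in R$. The caps have area $\pi\delta^2$. The first identity in \eqref{LS} therefore gives
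\[
u^s(x)=-\frac{\ii\omega\delta}{\pi}(a-1)\int_{-L/2}^{L/2}\frac{d_1(x_1-y_1)+\varepsilon_cd_2x_2}{(x_1-y_1)^2+x_2^2}\,dy_1+\Ocal(\mathcal E).
\]
We have $a-1=(\lambda-\frac12)^{-1}$ and $(a-1)\varepsilon_c=(\lambda+\frac12)^{-1}$. Integrating the $d_1$ term, we obtain \eqref{main} with $(\lambda+\frac12)^{-1}$ in place of $(\lambda I+A_\delta)^{-1}[1]$.

It remains to compare these two. The kernel of $A_\delta$ is positive and symmetric, and its integral over the whole line is $\frac12$. So $A_\delta$ is self-adjoint, $\|A_\delta\|\le\frac12$, and integrating the tails of the kernel gives
\[
0\le\tfrac12-A_\delta[1](x_1)\lesssim\frac{\delta}{\delta+L/2-|x_1|}.
\]
Since $a\notin(-\infty,0]$, we have $\lambda\notin[-\frac12,\frac12]$. Hence
\[
(\lambda I+A_\delta)^{-1}[1]-(\lambda+\tfrac12)^{-1}=(\lambda+\tfrac12)^{-1}(\lambda I+A_\delta)^{-1}\big[\tfrac12-A_\delta[1]\big]
\]
has $L^2$ norm $\Ocal(\delta^{1/2})$. The two forms of \eqref{main} thus differ by $\Ocal(\omega\delta^{3/2})$.
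\end{proof}

\section{Resonance of the nanorod}

We first show that few eigenvalues are very close to $1/2$, and that one of their modes has a dipole moment $m_j$ bounded away from zero.

\begin{lem}\label{count}
There is $c_0>0$ such that, for each integer $1\le N\le L/(2\delta)$, fewer than $N$ indices satisfy $t_j<c_0N\delta$. In particular, $t_j\ge c_0\delta$ for all $j$.
\end{lem}

\begin{proof}
Consider the map of the plane that fixes the strip $|x_1|\le L/2$ and acts on the two remaining half-planes by $z\mapsto z|z|/\max\{|z_1|,|z_2|\}$, with the origin at $P$ and $Q$ respectively. It is bi-Lipschitz and independent of $\delta$, so it changes Dirichlet integrals by bounded factors. It takes $D$ onto a rectangle $R'$ of length $L+2\delta$ and height $2\delta$. Cut $R'$ by vertical lines into $N$ equal rectangles. Each has diameter $\Ocal(1/N)$.

Take any $N$ indices. There is a combination $w=\sum\alpha_jw_j$ over these indices, with $\alpha\ne0$, and a constant $\beta$ such that the function $v$ on $R'$ corresponding to $w+\beta$ has mean zero on every piece. Indeed, these are $N$ linear conditions on $N+1$ unknowns, and $\alpha=0$ forces $\beta=0$. Poincar\'e's inequality on the pieces gives $N\|v\|_{R'}\lesssim\|\nabla v\|_{R'}$.

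Extend $v$ to the plane by repeated even reflection in the sides of $R'$, and multiply it by $\max\{0,1-N\dist(\cdot,R')\}$. The support of this cutoff meets $\Ocal(1/(N\delta))$ copies of $R'$. Mapping back, we obtain a compactly supported $U\in H^1(\RR^2)$ with $U=w+\beta$ in $D$ and
\[
\|\nabla U\|_{\RR^2}^2\lesssim\frac{\|\nabla v\|_{R'}^2+N^2\|v\|_{R'}^2}{N\delta}\lesssim\frac{\|\nabla w\|_D^2}{N\delta}.
\]
The density $\varphi=\sum\alpha_j\varphi_j$ has mean zero, so $\|\nabla w\|_{\RR^2}^2=-\int_{\p D}\varphi U=(\nabla w,\nabla U)_{\RR^2}$. By Cauchy--Schwarz and \eqref{modes},
\[
\sum\alpha_j^2=\|\nabla w\|_{\RR^2}^2\le\|\nabla U\|_{\RR^2}^2\le\frac1{c_0N\delta}\sum t_j\alpha_j^2
\]
for some $c_0=c_0(L)>0$. Hence one of the $N$ indices has $t_j\ge c_0N\delta$.
\end{proof}

\begin{lem}\label{bright}
For every sufficiently small $\delta$ there is $j$ with $t_j\lesssim\delta$ and $|m_j|\gtrsim1$.
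\end{lem}

\begin{proof}
Let $\psi=(\Kcal^*-\frac12I)^{-1}[\nu_1]$ and $W=\Scal[\psi]$. Then $\p_\nu W|_-=\nu_1$, so $W-x_1$ is constant in $D$, and $\langle\varphi_j,\psi\rangle=-m_j$. Parseval's identity and \eqref{modes} give
\begin{equation}\label{sum}
\sum_jm_j^2=\|\nabla W\|_{\RR^2}^2,\qquad\sum_jt_jm_j^2=\|\nabla W\|_D^2=|D|\le3L\delta .
\end{equation}
The trace and Poincar\'e inequalities on the fixed square $(-L/2,L/2)\times(0,L)$ give
\[
\|\nabla W\|_{\RR^2}^2\gtrsim\min_{\beta\in\RR}\int_{\Gamma_0}|W-\beta|^2\,dx_1=\frac{L^3}{12}.
\]
So $\sum m_j^2\ge2b$ for some $b=b(L)>0$.

Fix an integer $N\ge3L/(c_0b)$, and let $\delta\le L/(2N)$. By \eqref{sum}, the indices with $t_j\ge c_0N\delta$ contribute at most $b$ to $\sum m_j^2$. By Lemma~\ref{count}, fewer than $N$ indices remain. One of them has $m_j^2\ge b/N$.
\end{proof}

The next lemma transfers a lower bound from the rod to its exterior.

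\begin{lem}\label{ext}
There is $C_0$ such that, if $|a|\ge C_0\omega^2$, then
\[
\|\nabla u\|_{B\setminus D}\gtrsim\min\{|a|,|a|^{1/2}\}\,\|\nabla u\|_D .
\]
\end{lem}

\begin{proof}
Put $X=\|\nabla u\|_D$ and $Y=\|\nabla u\|_{B\setminus D}$. Fix $\eta\in C_c^\infty(B)$ with $0\le\eta\le1$ and $\eta=1$ on $\{|x|\le3L/4\}\supset D$. Let $v=u-\int\eta u/\int\eta$. Then $\int\eta v=0$, and Poincar\'e's inequality gives $\|v\|_B\lesssim X+Y$. Testing \eqref{helm} with $\eta\bar v$, we find
\[
aX^2=\omega^2\int_B\eta|v|^2-\int_{B\setminus D}\big(\eta|\nabla u|^2+\bar v\,\nabla u\cdot\nabla\eta\big).
\]
Hence $|a|X^2\le C(\omega^2X^2+Y^2+XY)$. With $C_0=2C$ the first term is absorbed, so $|a|X^2\lesssim Y^2$ or $|a|X^2\lesssim XY$.
\end{proof}

We can now bound the response of any mode from below.

\begin{thm}\label{thmC}
Let $d_2=0$ and $-1\le\rho<0$, and suppose that \eqref{tune} holds for some $j$. Then $\Re\varepsilon_c<0$, and for $\omega\le\omega_0$,
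\begin{equation}\label{modal}
\|\nabla u^s\|_{B\setminus D}\ge c\,(1-t_j)\,|m_j|\,\frac{\omega}{|\rho|}-C\omega .
\end{equation}
The positive constants $\omega_0$, $c$ and $C$ depend only on $L$ and $c_1$.
\end{thm}

\begin{proof}
Write $t=t_j$. The second condition in \eqref{tune} says that $1+(\theta-1)t=\rho$. Thus $\theta=-(1-t+|\rho|)/t$ is negative, and so is $\Re\varepsilon_c$. Together with Lemma~\ref{count}, this gives
\[
|1+(a-1)t|\le2|\rho|,\qquad|a-1|\le\frac3t\lesssim\frac1\delta,\qquad|a|\ge\frac{1-t}{t}.
\]

By \eqref{modes} and \eqref{eig}, $\Phi=t^{-1/2}\nabla w_j$ is a real unit eigenfunction of $T_0$. Pair \eqref{LS} with $\Phi$ and use Lemma~\ref{freq}:
\begin{align*}
|(\nabla u^i,\Phi)_D|&=\big|(1+(a-1)t)(E,\Phi)_D+(a-1)((T_\omega-T_0)E,\Phi)_D\big|\\
&\lesssim\big(|\rho|+\omega^2|\ln\omega|\big)\|E\|_D\lesssim|\rho|\,\|E\|_D .
\end{align*}
On the other hand, $\Im\nabla u^i=\omega d\cos(\omega x_1)=\omega d+\Ocal(\omega^3)$ in $D$, with $d=(\pm1,0)$. So \eqref{modes} gives
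\[
|(\nabla u^i,\Phi)_D|\ge\omega t^{1/2}|m_j|-C\omega^3\delta^{1/2}.
\]
Since $\delta\lesssim t$ and $\omega^2\lesssim|\rho|$, the two estimates yield
\[
t^{-1/2}\|E\|_D\ge c\,|m_j|\,\frac{\omega}{|\rho|}-C\omega .
\]

For small $\omega$ we have $|a|\ge|\rho|\ge\omega^2|\ln\omega|/c_1\ge C_0\omega^2$, so Lemma~\ref{ext} applies. Moreover $\min\{|a|,|a|^{1/2}\}\ge(1-t)t^{-1/2}$. This proves \eqref{modal} with $u$ in place of $u^s$. Finally, $\|\nabla u^i\|_B\lesssim\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Take $j$ from Lemma~\ref{bright}. For small $\delta$ we have $(1-t_j)|m_j|\gtrsim1$. For small $|\rho|$ the term $C\omega$ in \eqref{modal} is absorbed, and \eqref{blow} follows.
\end{proof}

\begin{rem}\label{remC}
The following comparison is not needed for Theorems~\ref{thmA} and \ref{thmB}. In \cite[Theorem 4.1(2)]{DLZ}, the mode has a fixed index, its eigenvalue tends to $1/2$, and its coupling is measured by
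\[
I_j:=\int_{S^f}\ln\frac{|x-P|}{|x-Q|}\,\varphi_j\,d\sigma ,
\]
where $S^f$ is the flat part of $\p D$. The hypothesis $I_j\ne0$ is used there as a lower bound independent of $\delta$. We check that every such mode has $|m_j|\gtrsim1$, and hence satisfies \eqref{blow}.

Let $\lambda_j$ be the $n$th largest eigenvalue, and let constants depend on $n$. In the proof of Lemma~\ref{bright}, replace $x_1$ by any real combination of $\Re(x_1+\ii x_2)^k$, $1\le k\le n$. The same estimates give $\|\nabla W\|_D^2\lesssim\delta\|\nabla W\|_{\RR^2}^2$, so $t_j\lesssim\delta$ by the min--max principle.

By \eqref{modes}, $t_jm_j=-\int_{\p D}\Scal[\nu_1]\varphi_j$. The density $\nu_1$ is supported on the two caps, where its integrals are $\mp2\delta$. So the function $\Scal[\nu_1]+\frac\delta\pi\chi_{S^f}\ln\frac{|x-P|}{|x-Q|}$ on $\p D$ is $\Ocal(\delta|\ln\delta|)$ within $2\delta$ of $\{P,Q\}$, and $\Ocal(\delta^2/\dist(x,\{P,Q\}))$ elsewhere. Hence
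\begin{equation}\label{coupling}
t_jm_j=\frac\delta\pi I_j+\Ocal\big(\delta^{3/2}|\ln\delta|\,\|\varphi_j\|_{\p D}\big).
\end{equation}

Since $\lambda_j\ne0$, the density $\varphi_j$ is H\"older continuous, and $w=w_j$ is $C^1$ up to $\p D$ from each side. Let $\p_s$ be the tangential derivative. We integrate Rellich's identity
\[
\nabla\cdot\big(|\nabla w|^2h-2(h\cdot\nabla w)\nabla w\big)=(\nabla\cdot h)|\nabla w|^2-2\nabla w\cdot(\nabla h)\nabla w
\]
on each side of $\p D$. Inside, take $h=(x-z_x)/\delta$, with $z_x$ the nearest point of $\Gamma_0$. Then $h=\nu$ on $\p D$, and
\[
\|\p_sw\|_{\p D}^2\le t_j^2\|\varphi_j\|_{\p D}^2+Ct_j/\delta .
\]
Outside, take $h_1+\ii h_2=(z^2-L^2/4)^{1/2}\sim z$, where $z=x_1+\ii x_2$. The right side of the identity vanishes by the Cauchy--Riemann equations, and $\nabla w=\Ocal(|x|^{-2})$ at infinity. On $\p D$, the vector $h$ bisects $x-P$ and $x-Q$, which lie on either side of $\nu$ at angles at most $\pi/2$. Thus $h\cdot\nu\ge|h|/\sqrt2$, and so $\int_{\p D}|h|(\p_\nu w|_+)^2\lesssim\int_{\p D}|h|(\p_sw)^2$. As $\delta^{1/2}\lesssim|h|\lesssim1$ there,
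\[
(1-t_j)^2\|\varphi_j\|_{\p D}^2\lesssim\delta^{-1/2}\|\p_sw\|_{\p D}^2 .
\]
The two bounds give $\|\varphi_j\|_{\p D}\lesssim\delta^{-1/4}$ for small $\delta$. The error in \eqref{coupling} is therefore $o(\delta)$, and $|I_j|\gtrsim1$ implies $|m_j|\gtrsim\delta/t_j\gtrsim1$.
\end{rem}

\end{document}
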